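# Sharp scaling bounds for the zero-momentum to plane-wave transition in spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove scaling laws for a one-dimensional spin-orbit coupled condensate quenched from the zero-momentum phase into the plane-wave phase, using the full nonlinear Gross-Pitaevskii equations. Momentum conservation gives two-sided bounds on the domain density, uniformly in the ramp, the system size and the low-energy initial noise. For a linear ramp, the bifurcation delay is at least of order $\tau_Q^{-1/2}$, and the domain density is $\tau_Q^{-1/4}$ up to explicit powers of the scaled delay. Every crossing of duration $\tau$ passes through an excess energy per atom of order at least $\tau^{-2/3}$. For spin-independent interactions and a final coupling near the critical one, we construct a weakly seeded quench that attains this bound, with domain density of order $\tau^{-2/3}$. The optimal exponent of the crossing is therefore $2/3$, compared with the Kibble-Zurek value $1/4$.

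*Keywords*: Bose-Einstein condensation, spin-orbit coupling, Kibble-Zurek mechanism, optimal quenches

## 1. Introduction

An extended system that crosses a continuous phase transition in finite time is left with defects. The Kibble-Zurek mechanism (KZM) [1,2] estimates their density from the equilibrium critical exponents. It does not say which features of the estimate are forced by the equations of motion, or how well the best quench can perform.

Spin-orbit (SO) coupled Bose-Einstein condensates [3] offer a clean setting for these questions, because the Raman coupling drives a continuous transition from a zero-momentum (ZM) phase to a plane-wave (PW) phase [4]. Ye, Wu, Jiang and Lee [5] simulated linear ramps across it. They fitted the exponents $0.5079$ for the bifurcation delay and $0.2340$ for the domain number, close to the values $1/2$ and $1/4$ predicted by $\nu=1/2$ and $z=2$. Later work addressed trapped condensates, numerically [6] and experimentally [7], and the effect of damping [8]. The analogous transition in a shaken lattice has been observed [9], and its domains can be selected by phase imprinting [10]. According to the KZM, optimized power-law ramps [11] raise the domain exponent to $1/z=1/2$, up to logarithms. These results rest on scaling arguments, linearization, simulation or measurement. To our knowledge, no bound covering all ramps and initial states has been given for this transition.

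In this paper, we establish such a bound and show that it is sharp. We first bound the domain density from both sides in terms of the excess energy. At freeze-out, these inequalities yield the exponents of [5] and show that the delay exponent $1/2$ forces the domain exponent $1/4$. For a complete crossing of duration $\tau$ with final domain size $\ell$, they require a peak excess energy of order $1/\ell+\ell^2/\tau^2$. We then construct solutions that achieve this value.

Several ingredients have precedents. Combining an interpolation inequality with a transport estimate is the strategy of Kohn and Otto for dissipative coarsening [12], and the wall energy is estimated as in [13]. The balance that gives $2/3$ also occurs in martensitic microstructure [14] and in the scaling theory of inertial coarsening [15]. The construction uses the modulated-energy method [16] and the idea of seeding from [10].

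Section 2 introduces the model and its excess energy. Section 3 derives the universal bounds, and section 4 constructs the optimal quench. Section 5 discusses the scope of the results and their experimental context.

## 2. Zero-momentum to plane-wave transition and excess energy

We use the model of [5] on a ring of length $L$, at zero detuning and with $g_{11}=g_{22}$. We set $\hbar$, the atomic mass and the recoil momentum to one, and scale the spinor $\psi$ so that $\langle n\rangle=1$. Here $\langle\cdot\rangle$ is the spatial average, $n=\psi^\dagger\psi$ and $s_k=\psi^\dagger\sigma_k\psi$. With $p=-i\partial_x$, the Gross-Pitaevskii equations (GPEs) are

$$
i\partial_t\psi=\Big[\tfrac12(p-\sigma_z)^2+\tfrac12\Omega(t)\sigma_x+gn+hs_z\sigma_z\Big]\psi ,\tag{1}
$$

in which $g=\bar n(g_{11}+g_{12})/2>0$, $h=\bar n(g_{11}-g_{12})/2$, and $\bar n$ is the physical mean density. The critical coupling is $\Omega_C=2(1-h)$ [4]. We define

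$$
\kappa=\min\{1,\Omega/\Omega_C\},\qquad m=\sqrt{1-\kappa^2}.\tag{2}
$$

The equilibrium value of the local polarization $J_z=s_z/n$ is $\pm m$. We set $J_z=0$ where $n=0$.

We allow any bounded, piecewise smooth ramp with $\Omega\ge\Omega_C/2$, including jumps, and any finite-energy initial state. Solutions are then global and continuous in time in the Sobolev space $H^1$. The balance laws below hold as distributions. The symbols $c$ and $C$ denote positive constants that never depend on $L$, the ramp or the state.

The analysis starts from a factorization of the single-particle Hamiltonian. Let

$$
\chi=(p-\sigma_z-i\kappa\sigma_y)\psi,\qquad w=s_x+\kappa n,\qquad 
\psi^\dagger\sigma_k\chi=q_k-\tfrac i2r_k ,\tag{3}
$$

where $k=0,x,y,z$, $\sigma_0=1$, and $q_k,r_k$ are real. Both $|q_k|$ and $|r_k|/2$ are at most $\sqrt n\,|\chi|$. Expanding the square gives

$$
\langle|\chi|^2\rangle=\langle|(p-\sigma_z)\psi|^2+2\kappa s_x+\kappa^2n\rangle ,
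$$

and the identity $s_x^2+s_y^2+s_z^2=n^2$ becomes

$$
s_z^2=m^2n^2+2\kappa nw-w^2-s_y^2 .\tag{4}
$$

The energy per atom is $E=\frac12\langle|(p-\sigma_z)\psi|^2+\Omega s_x+gn^2+hs_z^2\rangle$. By these two identities, its excess over the uniform ZM or PW energy is exactly

$$
Q=\Big\langle \tfrac12|\chi|^2+\tfrac{g+hm^2}{2}(n-1)^2+h\kappa(n-1)w-\tfrac h2(w^2+s_y^2)+\tfrac12(\Omega-\Omega_C)_+\,w\Big\rangle .\tag{5}
$$

The last term is nonnegative, since $w\ge0$ when $\kappa=1$. The uniform energy has derivative $-\kappa/2$ with respect to $\Omega$, and (1) conserves $E$ at fixed $\Omega$. Therefore

$$
dQ=\tfrac12\langle w\rangle\,d\Omega .\tag{6}
$$

We next show that $Q$ controls the polarization. Inserting $p\psi=(\sigma_z+i\kappa\sigma_y)\psi+\chi$ into $s_k'=-2\,\mathrm{Im}(\psi^\dagger\sigma_kp\psi)$ gives

$$
n'=-2\kappa s_y+r_0,\quad s_y'=-2w+r_y,\quad w'=2m^2s_y+\kappa r_0+r_x,\quad s_z'=r_z ,\tag{7}
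$$

where a prime means $\partial_x$. Take a Lipschitz reference density $0\le n_0\le2$ and a unit interval $I$. Put $\rho=n-n_0$ and $A_I=\int_I(|\chi|^2+\rho^2+n_0'^2)$. Then

$$
\int_I(w^2+s_y^2)\le CA_I,\qquad\text{and}\qquad \sup_I(\rho^2+w^2+s_y^2)\le CA_I\ \text{ if }\int_I\rho^2\le1 .\tag{8}
$$

To prove this, note that (7) is a forced linear system with constant coefficients for $(\rho,s_y,w)$. An unforced solution with $\rho\equiv0$ vanishes identically. Its size is thus bounded by $C\|\rho\|_{L^2(I)}$, uniformly for $\kappa$ in the compact range $[1/2,1]$. If $\int_I\rho^2\le1$, then $\int_In\le3$, so the forcing has $L^1(I)$ norm at most $C\sqrt{A_I}$. Variation of constants gives the second bound, and hence the first. If $\int_I\rho^2>1$, the first bound follows from $w^2+s_y^2\le5n^2\le10(4+\rho^2)$.

Taking $n_0=1$ and averaging over $I$ gives $\langle w^2+s_y^2\rangle\le C\langle|\chi|^2+(n-1)^2\rangle$. Consequently $Q\ge c\langle|\chi|^2+(n-1)^2\rangle$ for $0\le h\le h_0$, with some $h_0(g)\in(0,1)$. The same holds for $-g<h<0$, because the terms of (5) quadratic in $n-1$ and $w$ equal

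$$
\tfrac{g+h}2(n-1)^2+\tfrac{|h|}2\big[w-\kappa(n-1)\big]^2 .
$$

We assume $-g<h\le h_0$ from now on. By (4), $|J_z^2-m^2|\le C(|w|+|s_y|)$ where $n\ge1/2$. Elsewhere $|J_z^2-m^2|\le2|n-1|$. We arrive at

$$
\big\langle|\chi|^2+(n-1)^2+w^2+s_y^2+(J_z^2-m^2)^2\big\rangle\le CQ .\tag{9}
$$

We also use the pointwise bounds $|s_z-J_z|\le|n-1|$ and $|s_z^2-J_z^2|\le|n^2-1|$.

## 3. Universal bounds from momentum conservation

In this section, we bound the number of domains. Each wall costs energy, so there cannot be too many. Forming a large domain requires momentum to be carried over a long distance, so there cannot be too few.

Let $t_1<t_2$ satisfy $\Omega(t_1)\ge\Omega_C>\Omega(t_2)$, and write $m=m(t_2)$. Fix $\vartheta\in(0,1)$ and $K\ge1$. We assume that order has appeared at $t_2$ and that the energies are small:

$$
\langle J_z^2(t_2)\rangle\ge\vartheta^2m^2,\qquad Q(t_1)\le c_0m^4,\qquad Q(t_2)\le\min\{Km^4,c_0m^2\}.\tag{10}
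$$

The small constant $c_0\le1$ is chosen below. All constants may depend on $g,h,\vartheta$ and $K$.

At time $t_2$, (9) gives $\langle J_z^4\rangle\le Cm^4$ and $\langle s_z^2\rangle\le Cm^2$. Hölder's inequality $\langle J_z^2\rangle^3\le\langle|J_z|\rangle^2\langle J_z^4\rangle$ then gives $\langle|J_z|\rangle\ge6\eta$, where $\eta=\eta_0m$ and $\eta_0\in(0,1/6]$ is a constant. For small $c_0$ it follows that

$$
\langle|s_z|\rangle\ge5\eta .\tag{11}
$$

We call an interval a *wall* if $s_z$ equals $+\eta$ at one end and $-\eta$ at the other, with $|s_z|<\eta$ inside. This convention discards small ripples near a zero. Let $N_d$ be the number of walls and $n_d=N_d/L$.

First we bound $n_d$ from above. Each wall contributes at least $\eta m^2$ to $\int|s_z'|(m^2-s_z^2)_+\,dx$. Treating $n\le2$ and $n>2$ separately shows that

$$
n(m^2-s_z^2)_+^2\le C\big[(J_z^2-m^2)^2+(n-1)^2\big].
$$

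Since $|s_z'|\le2\sqrt n|\chi|$, the Cauchy-Schwarz inequality and (9) yield

$$
n_d\le CQ(t_2)/m^3 .\tag{12}
$$

For the lower bound we use the momentum density $P=\mathrm{Re}(\psi^\dagger p\psi)=s_z+q_0$. For every ramp, (1) implies $\partial_tP+\Pi'=0$, with

$$
\Pi=\mathrm{Re}\big[(p\psi)^\dagger(p-\sigma_z)\psi\big]-\tfrac14n''+\tfrac12(gn^2+hs_z^2).\tag{13}
$$

By (3), the first term equals $\kappa w+O(|\chi|^2+\sqrt n|\chi|)$. Let $\Pi_0(t)=[g+hm(t)^2]/2$. Then (9) gives, at every time,

$$
\big\langle|\Pi+\tfrac14n''-\Pi_0|\big\rangle\le C(\sqrt Q+Q).\tag{14}
$$

Let $\mu\ge0$ be a fixed smooth function of unit integral, supported in $[-1/2,1/2]$. For $R\ge1$ put $\mu_R(x)=\mu(x/R)/R$, and extend all fields periodically. We convolve the conservation law with $\mu_R$ and move the derivatives onto it. The $L^1$ norms of $\mu_R'$ and $\mu_R'''$ are at most $C/R$, so

$$
\langle|\mu_R*s_z(t_2)|\rangle\le\langle|s_z(t_1)|\rangle+C\sqrt{Q(t_1)}+C\sqrt{Q(t_2)}+\frac{CD}{R},
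\qquad D=\int_{t_1}^{t_2}(\sqrt Q+Q)\,dt .\tag{15}
$$

The equilibrium polarization vanishes at $t_1$, so (9) gives $\langle|s_z(t_1)|\rangle\le CQ(t_1)^{1/4}$. For small $c_0$, the first three terms of (15) add up to at most $\eta$. We choose $R=\max\{1,CD/\eta\}$, which makes the whole right-hand side at most $2\eta$.

Now mark one point in each wall. A window of length $R$ with no mark cannot contain both a value $s_z\ge\eta$ and a value $s_z\le-\eta$. At its centre, therefore, $\mu_R*|s_z|\le|\mu_R*s_z|+2\eta$. The centres of the remaining windows fill a fraction at most $Rn_d$ of the ring. Applying the Cauchy-Schwarz inequality on that set, we find

$$
5\eta\le\langle|s_z|\rangle\le4\eta+\big(Rn_d\langle s_z^2\rangle\big)^{1/2}.
$$

Hence $Rn_d\ge c$. The case $R=1$ is excluded for small $c_0$, because (10) and (12) give $n_d\le C\sqrt{Kc_0}$. Thus $R=CD/\eta$, and we have proved the following.

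**Theorem 1.** *Every solution of (1) that satisfies (10) obeys*

$$
\frac{c\,m}{D}\le n_d\le\frac{C\,Q(t_2)}{m^3}.\tag{16}
$$

We apply this first at freeze-out. Consider any decreasing ramp that starts in the ZM phase with noise energy $Q_i$ and crosses $\Omega_C$ at $t=0$. Since $\langle w\rangle\ge-(1-\kappa)$, equation (6) gives

$$
Q\le Q_i+\Omega_C(1-\kappa)^2/4 .
$$

Let $\hat t$ be any time at which the spatial standard deviation $\Delta J_z$ is at least $\vartheta m$. Let $b_d=\Omega_C-\Omega(\hat t)$ be the bifurcation delay, which is comparable to $m^2$. Suppose that $b_d\le c$ and $Q_i\le cb_d^2$, so that the order has grown out of the noise. Then (10) holds with $K=1+\Omega_C/4$, and $D\le Cb_d\hat t$. Theorem 1 gives

$$
c\,\frac{\sqrt{b_d}}{\Lambda}\le n_d\le C\sqrt{b_d},\qquad \Lambda=b_d\hat t\ge c ,\tag{17}
$$

where the bound on $\Lambda$ follows by comparing the two sides. For the linear ramp $\Omega=(1-t/\tau_Q)\Omega_C$, this reads

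$$
b_d=\Big(\frac{\Omega_C\Lambda}{\tau_Q}\Big)^{1/2}\ge c\,\tau_Q^{-1/2},\qquad 
c\,\Lambda^{-3/4}\tau_Q^{-1/4}\le n_d\le C\Lambda^{1/4}\tau_Q^{-1/4}.\tag{18}
$$

These are the Kibble-Zurek laws, with all dependence on the noise contained in $\Lambda$. If $b_d\propto\tau_Q^{-\alpha}$ and $n_d\propto\tau_Q^{-\beta}$ asymptotically in this regime, then

$$
\alpha\le\tfrac12,\qquad \tfrac12\alpha\le\beta\le1-\tfrac32\alpha .
$$

In particular, $\alpha=1/2$ forces $\beta=1/4$. The threshold must scale with $m$ for such laws to persist, since (9) gives $\Delta J_z^2\le C(b_d+\sqrt{Q_i})$. With weak noise and a fixed threshold, such as the value $0.05$ in [5], $b_d$ stays bounded away from zero as $\tau_Q\to\infty$.

We now apply Theorem 1 to a complete crossing. Take any ramp of duration $\tau$ from $\Omega_i\ge\Omega_C$ to a coupling with equilibrium polarization $m_f>0$. Let $Q_{\max}$ be the supremum of $Q$ over the process, including the initial state. If $Q_{\max}\le cm_f^4$, then (9) gives (10) with $\vartheta=1/2$ and $K=1$, and $D\le2\tau\sqrt{Q_{\max}}$. With $\ell=1/n_d$, the two sides of (16) imply

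$$
Q_{\max}\ge c\Big(\frac{m_f^3}{\ell}+\frac{m_f^2\ell^2}{\tau^2}\Big).\tag{19}
$$

Minimizing over $\ell$ shows that, for every ramp and every initial state,

$$
Q_{\max}\ge c\,\min\big\{m_f^4,\ m_f^{8/3}\tau^{-2/3}\big\}.\tag{20}
$$

A causality argument, $\ell\lesssim\tau$, would give only $\tau^{-1}$. The bound (20) is stronger because a small excess energy also limits the momentum flux.

## 4. Time evolution along an optimal quench

In this section, we show that (19) and (20) are attained when $h=0$, so that $\Omega_C=2$. The idea is to let $m$ grow linearly in time. A triangular density profile then exerts the constant force needed to keep alternate domains at the two band minima. Atoms at a band minimum carry no current, so the profile persists. We must control this motion through the whole nonlinear evolution.

Let $\delta>0$ be a small constant depending only on $g$. Assume that $L/2\ell$ is an integer and that

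$$
m_f\le\delta,\qquad \tau\ge\frac{8}{\delta m_f^2},\qquad \frac{2}{\delta m_f}\le\ell\le\frac{\delta\tau}{m_f},\qquad 2\le\Omega_i\le2+m_f^2 .\tag{21}
$$

At $t=0$ the coupling jumps down from $\Omega_i$. It then follows

$$
\Omega=2\sqrt{1-m^2},\qquad m=m_0+\lambda t,\qquad \lambda=\frac{m_f-m_0}{\tau},\qquad 
m_0=\max\Big\{\Big(\frac{m_f}{\delta\tau}\Big)^{1/3},\frac1{\delta\ell}\Big\}.\tag{22}
$$

By (21), $m_0\le m_f/2$. Throughout the ramp,

$$
m\le\delta,\qquad \lambda\le\delta m^3,\qquad \lambda\ell\le\delta,\qquad m\ell\ge1/\delta .\tag{23}
$$

Below, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in time and in the other parameters.

We use states of period $2\ell$ with $\psi(-x)=-\sigma_x\psi(x)$, a symmetry preserved by (1). Then $s_y$ and $s_z$ vanish at $x=0$ and $x=\ell$, and it suffices to work in the cell $[0,\ell]$. Integrals over $x$ and the $L^2$ norm $\|\cdot\|$ refer to this cell. Define

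$$
\zeta=m\min\{x,\ell-x\},\qquad T=\tanh\zeta,\qquad S=\mathrm{sech}^2\zeta,\qquad Y=\partial_m(mT)=T+\zeta S,
$$

$$
\varphi=-\lambda\int_{\ell/2}^xY\,dx,\qquad n_0=1+\varphi/g,\qquad f=-\frac{\lambda Y}{2\kappa}.\tag{24}
$$

The function $\varphi$ has zero mean, and $n_0=1+o(1)$. We extend $\varphi$ evenly and $f$ oddly across the cell boundaries.

The seed is built from these functions at $t=0$:

$$
\psi=\sqrt{n_0}\,e^{i\theta}(e_-\cos\gamma+e_+\sin\gamma),\qquad \theta'=\sin2\gamma=m_0T ,\tag{25}
$$

where $e_\pm=(1,\pm1)^T/\sqrt2$ and $|\gamma|<\pi/4$. It has $s_y=0$ and $J_z=m_0T$. Direct substitution gives

$$
|\chi|^2=\frac{n_0'^2}{4n_0}+n_0\gamma'^2+n_0(\cos2\gamma-\kappa)^2 .\tag{26}
$$

To follow the solution, put $\rho=n-n_0$ and define the modulated energies

$$
F_0=\int\Big(\tfrac12|\chi|^2+\tfrac g2\rho^2\Big)dx,\qquad F=F_0+\int fs_y\,dx .\tag{27}
$$

By (23), $\|n_0'\|^2+\|f\|^2\le C\lambda^2\ell=o(1)m^3$. Equation (26) therefore gives $F=F_0=(1/3+o(1))m_0^3$ initially.

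Write $u=J_z=mU$ and $V=U-T$. Let $\int d\zeta$ denote the sum over both halves of the cell, and put $\|V\|_*^2=\int(V_\zeta^2+V^2)\,d\zeta$. We work on the maximal time interval on which

$$
F_0\le m^3,\qquad \|V\|_*\le d_0 ,\tag{28}
$$

where $d_0\le1$ is a small absolute constant. We will show that both inequalities improve.

We first collect the consequences of (28). By (8), the norms $\|\chi\|,\|\rho\|,\|w\|,\|s_y\|$ and the suprema of $|\rho|,|w|,|s_y|$ are $O(m^{3/2})$. In particular, $n=1+o(1)$. Equation (7) gives $\|n'\|+\|s_y'\|=O(m^{3/2})$. The bound on $V$ gives

$$
|u|\le Cm,\qquad \|u'\|+\|(Yu)'\|\le Cm^{3/2},\qquad \|Yu-m\|+\|Y'\|\le Cm^{1/2}.
$$

Every spinor satisfies $(\mathbf s\cdot\boldsymbol\sigma)\psi=n\psi$. Hence $n\psi^\dagger\sigma_k\chi=\psi^\dagger(\mathbf s\cdot\boldsymbol\sigma)\sigma_k\chi$. The cases $k=x,y$ give the exact identities

$$
\begin{aligned}
n(\kappa q_0+q_x)&=wq_0+\tfrac12(s_zr_y-s_yr_z),\\
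n(\kappa r_0+r_x)&=wr_0+2s_yq_z-2s_zq_y,\\
nq_y&=s_yq_0+\tfrac12(s_xr_z-s_zr_x).
\end{aligned}\tag{29}
$$

Let $\simeq$ denote equality up to an error of $L^2$ norm $o(1)m^{3/2}$. Since $s_x/n=-1+o(1)$, equations (4), (7) and (29) imply

$$
r_z\simeq u',\qquad 2w\simeq u^2-m^2,\qquad q_y\simeq-\tfrac12u',\qquad w'\simeq0 .\tag{30}
$$

The vectors $i\sigma_y\psi$ and $i\sigma_z\psi$ are orthogonal in $\mathbb R^4$, and both have length $\sqrt n$. Thus $4n|\chi|^2\ge r_y^2+r_z^2$. Integration by parts gives

$$
\|r_y\|^2=\|s_y'\|^2+4\|w\|^2-4\int s_yw'\,dx\ge4\|w\|^2-o(1)m^3 .
$$

Together with (30) and $F-F_0=o(1)m^3$, this yields

$$
F\ge\frac{m^3}{8}\,\mathcal E[U]+\frac g2\|\rho\|^2-o(1)m^3,\qquad 
\mathcal E[U]=\int\big[U_\zeta^2+(1-U^2)^2\big]d\zeta .\tag{31}
$$

Next we differentiate $F$. For $h=0$, the GPEs give

$$
\partial_tn+q_0'=0,\qquad \partial_ts_y+q_y'=-2q_x .
$$

We also have $F_0=\ell Q-\int\varphi(n-1)\,dx+\|\varphi\|^2/2g$ and $\dot\kappa=-m\lambda/\kappa$. Using (6), we obtain the exact relation

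$$
\dot F=\frac\lambda\kappa\int\Big[-mw+Y(\kappa q_0+q_x)-\tfrac12Y'q_y\Big]dx+\int(s_y\,\partial_tf-\rho\,\partial_t\varphi)\,dx .\tag{32}
$$

Because $\lambda$ is constant and $\partial_tY=(\lambda/m)\zeta Y_\zeta$ decays exponentially in $\zeta$,

$$
\|\partial_t\varphi\|\le C\lambda^2m^{-5/2},\qquad \|\partial_tf\|\le C\lambda^2\big(m^{-3/2}+m\sqrt\ell\,\big).
$$

By (23), the last integral in (32) is therefore $o(1)\lambda m^2$.

In the first integral, (29) lets us replace $\kappa q_0+q_x$ by $ur_y/2=uw+us_y'/2$, with an $L^1$ error $O(m^3)$. The contribution of $Yus_y'$ is also $O(m^3)$, after integration by parts. What remains is $\int[(Yu-m)w-\frac12Y'q_y]\,dx$. Applying (30), we find

$$
\dot F=\frac{\lambda m^2}{8}\big(\mathcal G[U]+o(1)\big),\qquad 
\mathcal G[U]=\int\big[4(YU-1)(U^2-1)+2Y_\zeta U_\zeta\big]d\zeta .\tag{33}
$$

The problem is now reduced to comparing two scalar functionals. The profiles satisfy

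$$
T_{\zeta\zeta}=-2ST,\qquad Y_{\zeta\zeta}=(6T^2-2)Y-4T .
$$

These equations cancel the terms linear in $V$ in both functionals. The boundary terms vanish at the walls and are exponentially small in $m\ell$ at the centre of the cell. Hence

$$
\begin{aligned}
\mathcal E&=\tfrac83+H+O(\|V\|_*^3)+o(1), & H&=\int\big[V_\zeta^2+(6T^2-2)V^2\big]d\zeta,\\
\mathcal G&=8+G+O(\|V\|_*^3)+o(1), & G&=4\int(3YT-1)V^2\,d\zeta .
\end{aligned}\tag{34}
$$

Let $B=\int(V_\zeta^2-2SV^2)\,d\zeta$. On each half cell, its contribution equals $\int(V_\zeta-VT_\zeta/T)^2d\zeta$ plus the nonnegative value of $V^2T_\zeta/T$ at the centre. So $B\ge0$, and

$$
H=B+4\int T^2V^2\,d\zeta,\qquad 3H-G=3B+\int(4-12\zeta TS)V^2\,d\zeta .\tag{35}
$$

Both forms are bounded below by $c\|V\|_*^2$. For the second, $\zeta\,\mathrm{sech}\,\zeta<0.663$ and $\tanh\zeta\,\mathrm{sech}\,\zeta\le1/2$ give $4-12\zeta TS>0.02$. The derivative is then controlled by $\int V_\zeta^2\le B+2\int V^2$. For the first, we combine this last inequality with $\int_{\zeta<1/2}V^2\le\frac18\int V_\zeta^2$, which holds because $V$ vanishes at the walls.

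Since also $H\le C\|V\|_*^2$, we can fix $d_0$ and $c_1\in(0,1)$ such that

$$
\mathcal E-\tfrac83\ge c\|V\|_*^2-o(1),\qquad \mathcal G-8\le(3-c_1)\big(\mathcal E-\tfrac83\big)+o(1).\tag{36}
$$

Thus deviations gain energy more slowly than the walls, whose energy grows as $m^3$. Indeed, for $X=8F/m^3-8/3$, equations (31), (33) and (36) give

$$
\dot X=\frac\lambda m\big(\mathcal G-8-3X+o(1)\big)\le\frac\lambda m\big(-c_1X+o(1)\big).\tag{37}
$$

As $X(0)=o(1)$, it follows that $X\le o(1)$, however large $m_f/m_0$ is. Then (31) and (36) give

$$
\|V\|_*=o(1),\qquad \|\rho\|^2=o(1)m^3,\qquad F_0=\big(\tfrac13+o(1)\big)m^3 .
$$

For small $\delta$, this strictly improves (28). By continuity, the estimates hold for the whole ramp.

In particular, $s_z/m$ stays uniformly close to $\pm T$, with alternating signs in successive cells. There are exactly $L/\ell$ walls. Since $\|\varphi\|^2=(1+o(1))\lambda^2\ell^3/12$, the excess energy after the jump is

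$$
Q(t)=(1+o(1))\Big[\frac{m(t)^3}{3\ell}+\frac{\lambda^2\ell^2}{24g}\Big].\tag{38}
$$

It remains to account for the jump. The seed has $\langle w\rangle\le m_0^2$ at every coupling. By (6), its excess energy anywhere between $\Omega_i$ and $\Omega(0^+)$ exceeds $Q(0^+)$ by at most

$$
m_f^2m_0^2\le C\big(m_f^{8/3}\tau^{-2/3}+m_f^2/\ell^2\big).
$$

Here $\delta$ is now fixed and absorbed into $C$. The arithmetic-geometric mean inequality and $m_f\ell\ge1$ bound this by a constant times the right-hand side of (19). This completes the proof of the following.

**Theorem 2.** *Let $h=0$. Under (21), the solution of (1) with ramp (22) and seed (25) ends with exactly $L/\ell$ walls, and*

$$
Q_{\max}\le C\Big(\frac{m_f^3}{\ell}+\frac{m_f^2\ell^2}{\tau^2}\Big).\tag{39}
$$

Finally, take $m_f^2\tau$ large and $L\ge m_f^{1/3}\tau^{2/3}$, and choose $\ell$ of order $m_f^{1/3}\tau^{2/3}$. Combining (39) with (20), we obtain

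$$
c\,m_f^{8/3}\tau^{-2/3}\le\inf Q_{\max}\le C\,m_f^{8/3}\tau^{-2/3},\tag{40}
$$

where the infimum is over all ramps and initial states. The constructed quench has $n_d$ of order $m_f^{-1/3}\tau^{-2/3}$. By (19), so does every quench within a constant factor of the optimum. At fixed $m_f$, the polarization and density modulations of the seed vanish as $\tau^{-1/3}$.

Varying $\ell$ between $C/m_f$ and $cm_f\tau$ also reaches both ends of the window (17), up to constants. That window cannot be narrowed without restricting the ramp or the initial state.

## 5. Conclusions and discussions

We have bounded the domain density across the ZM-PW transition from both sides, directly from the nonlinear GPEs and uniformly in the system size. At freeze-out, the bounds give the exponents $1/2$ and $1/4$ in the form (18). For a complete crossing they impose the trade-off (19), which is attained for spin-independent interactions near the critical point. The optimal peak excess energy and the corresponding domain density both scale as $\tau^{-2/3}$. This improves on the exponent $1/4$ of a linear ramp and on the limit $1/2$ estimated for power-law ramps. The gain relies on a seed, which those protocols do not use. The lower bound (20) covers seeded and unseeded protocols alike.

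The results have the following limits.

- We give no upper bound on $\Lambda$. None can hold for all initial states, since the noiseless ZM state never orders. Linearized treatments of related models suggest a logarithmic dependence on the noise [17,18].
- The constants, including $h_0$, have not been evaluated.
- Attainment is proved only for $g_{11}=g_{12}$, small $m_f$ and a symmetric seed. Stability against noise that breaks this symmetry remains open.
- The bound (20) concerns the peak excess energy, not its final value.
- The theory is mean-field, as in [5]. Quantum fluctuations modify the critical point in one dimension [19].

The optimal quench uses existing experimental tools. The interactions of $^{87}$Rb are nearly spin-independent [3], and the ramp (22) changes only the Raman intensity. Micromirror devices have been used to imprint phase patterns [10] and to shape one-dimensional potentials [20], which are the two operations needed for the seed. Measuring the density modulation and the wall number for several seed periods would test the two terms of (38) separately.
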